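# The minimal convex core volume of a 3-manifold with compressible boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Storm proved that if $M$ has incompressible boundary, then the infimum of the convex core volumes of hyperbolic structures on $M$ is half the simplicial volume of the double of $M$. We remove the incompressibility hypothesis and determine the infimum for every $M$ that admits a convex cocompact structure. One must drill one curve from each boundary component of the incompressible core that carries a 1-handle. We characterize when the infimum exceeds the previously known lower bound, find the sharp bound in each homotopy type, and show that the infimum is not a homotopy invariant.

## 1. Introduction

All 3-manifolds are orientable. Let $\mathcal M$ be the class of compact connected 3-manifolds with nonempty boundary, other than the ball, whose interior admits a convex cocompact hyperbolic metric. Write $C_N$ for the convex core of $N$. For $M\in\mathcal M$ put
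$$\mathcal V(M)=\inf\{\operatorname{Vol}(C_N): N\text{ hyperbolic and homeomorphic to }\operatorname{int}M\}.$$
For a disjoint union $P$ of simple closed curves in $\partial M$, put
$$s(M,P)=\tfrac12\operatorname{SimpVol}(DM\setminus\mathcal N(P)),\qquad s(M)=s(M,\emptyset).$$
Here $DM$ is the double, $\mathcal N(P)$ is an open regular neighbourhood, and SimpVol is normalized to equal volume on hyperbolic manifolds.

### Previous results

When $\partial M$ is incompressible, Storm [St] proved Bonahon's conjecture that $\mathcal V(M)=s(M)$. In particular, $\mathcal V$ is a homotopy invariant of such manifolds. Under the same hypothesis, Bridgeman–Brock–Bromberg [BBB] and Mazzoli [Ma] showed that the renormalized volume and the dual volume, respectively, have the same infimum.

For compressible boundary, the best lower bound I know is $\mathcal V(M)\ge s(M)$, from Agol–Storm–Thurston [AST, §8]. To my knowledge, $\mathcal V(M)$ has not been determined in this case.

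### New results

Each compressible component $T$ of $\partial M$ is the exterior boundary of a *characteristic compression body* $H_T\subset M$, whose frontier is incompressible. These submanifolds are disjoint and unique up to isotopy [Bo1, MM]. The closure of their complement is the *incompressible core* $M^-$. It may be disconnected, and it is empty if $M$ is a handlebody.

Call a component of $\partial M^-$ **buried** if it lies in the frontier of some $H_T$. These are the surfaces to which one attaches 1-handles to rebuild $M$.

**Theorem 1.** *For every $M\in\mathcal M$,*
$$\mathcal V(M)=\min_c\ s(M^-,c),$$
*where $c$ ranges over the multicurves consisting of one essential simple closed curve on each buried surface. The infimum over convex cocompact structures is the same. If $\partial M$ is compressible and $M$ is not a handlebody, no hyperbolic structure attains $\mathcal V(M)$.*

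If $\partial M$ is incompressible, nothing is buried and this is Storm's formula. For the simplest new case, let $M_0$ be compact hyperbolic with connected totally geodesic boundary, and attach a 1-handle to get $M$. The previous bound is $\mathcal V(M)\ge\operatorname{Vol}(M_0)$. Theorem 1 gives
$$\mathcal V(M)=\tfrac12\min_c\operatorname{Vol}(DM_0\setminus c)>\operatorname{Vol}(M_0),$$
where $c$ runs over the simple closed geodesics of $\partial M_0$, and $DM_0\setminus c$ carries its complete hyperbolic metric.

**Corollary 2.** *$\mathcal V(M)=s(M)$ if and only if every buried surface meets an essential annulus of $M^-$. Otherwise $\mathcal V(M)>s(M)$.*

For acylindrical $L\in\mathcal M$ with incompressible boundary, put $\delta(L)=\min_c s(L,c)-s(L)$, where $c$ runs over the essential simple closed curves in $\partial L$. This number is positive.

**Corollary 3.** *Let $M\in\mathcal M$ have compressible boundary. Every hyperbolic 3-manifold $N$ homotopy equivalent to $M$ satisfies*
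$$\operatorname{Vol}(C_N)\ge\tfrac12\operatorname{SimpVol}(DM)+\sum_L\delta(L),$$
*where $L$ runs over the acylindrical components of $M^-$. This bound is sharp for every such $M$.*

**Corollary 4.** *There are homotopy equivalent $M,M'\in\mathcal M$ with homeomorphic incompressible cores and $\mathcal V(M)\ne\mathcal V(M')$.*

By contrast, the analogous invariant defined from the bottom of the spectrum depends only on the incompressible core [CMT].

The lower bound in Theorem 1 comes from a more general inequality. Let $\Gamma$ be a torsion-free convex cocompact Kleinian group with limit set $\Lambda$ and domain of discontinuity $\Omega$. Suppose $M_\Gamma=(\mathbb H^3\cup\Omega)/\Gamma$ lies in $\mathcal M$. For a finite set $X\subset\partial M_\Gamma$ with preimage $\widetilde X\subset\Omega$, put
$$v(\Gamma,X)=\operatorname{Vol}\big(\operatorname{Hull}(\Lambda\cup\widetilde X)/\Gamma\big).$$
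For finite $X\subset\partial M$, put $F(M,X)=\min_c s(M^-,c)$. Here $c$ consists of one essential simple closed curve on each buried surface and one on each incompressible component of $\partial M$ that meets $X$. We extend $F$ additively to disjoint unions.

**Theorem 5.** *$v(\Gamma,X)\ge F(M_\Gamma,X)$.*

### Method

We decrease the bending until compressing discs pinch to ideal points, and then cut along these discs. Doubling at the ideal points turns the bending lines that end there into closed curves. Concavity of volume lets us concentrate the bending on one such curve for each point. That curve becomes a cusp, and Storm's theorem for pared manifolds applies.

Decreasing volume by scaling the bending lamination is an idea from [St]. The polygon argument in Section 5 is a quantitative form of one in [BO]. Pulling apart Klein combinations is used in [CMT].

## 2. Results used

A *structure* on $M$ is a geometrically finite hyperbolic metric on its interior, up to isotopy. Its rank one cusps determine a multicurve $P\subset\partial M$, the *parabolic locus*. If the convex core is three-dimensional, the structure has a bending lamination $\pi P+\beta$ with $\beta\in\mathcal{ML}(\partial M\setminus P)$. Weights are exterior dihedral angles.

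Lower-dimensional cores occur only on handlebodies and on $I$-bundles over closed surfaces. We apply (T2)–(T5) only to other manifolds. A *meridian* is an essential simple closed curve in $\partial M$ that bounds a disc in $M$.

**(T1) Storm's theorem** [St, Theorems 3.1 and 5.1]. If $(M,P)$ is pared and $\partial M\setminus P$ is incompressible, then the infimum of convex core volume over structures with parabolic locus $P$ is $s(M,P)$. We identify $P$ with its annular neighbourhood when speaking of pared manifolds.

**(T2) Prescribing angles** [BO, Théorèmes 2 and 3]. Suppose a multicurve $\alpha$ is the support of some bending lamination. Then a weighting $\theta\in(0,\pi]^\alpha$ is a bending lamination if and only if $i(m,\theta)>2\pi$ for every meridian $m$. (The annulus condition in [BO] depends only on $\alpha$.) The structure is unique, and its parabolic locus consists of the curves of weight $\pi$.

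Denote this convex set of weightings by $\Theta(\alpha)$. For fixed $\theta$, the numbers $i(m,\theta)$ are nonnegative integer combinations of finitely many positive weights. Any nonempty set of them therefore has a minimum.

**(T3) Monotonicity and concavity.** The convex core volume $f(\theta)$ is continuous on $\Theta(\alpha)$. It satisfies the Schläfli formula $\partial f/\partial\theta_i=\ell(\alpha_i)/2$, where $\ell$ denotes length [Bo2, CS]. It is concave on $\Theta(\alpha)$, including where some weights equal $\pi$, by Choi–Series [CS, Corollary 6.10].

**(T4) Perturbing the lamination.** Suppose a structure has bending lamination $\pi P+\beta$. Then for all $\beta'$ near $\beta$ in $\mathcal{ML}(\partial M\setminus P)$, there is a structure with parabolic locus $P$ and bending lamination $\pi P+\beta'$. Its core volume and the length $\ell(\beta')$ depend continuously on $\beta'$.

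Indeed, the structures with parabolic locus $P$ form a manifold of the same dimension as $\mathcal{ML}(\partial M\setminus P)$. The bending lamination, boundary metric and core volume vary continuously on it [Bo2, Bo3, Ta]. The bending map is injective, by Dular–Schlenker [DS, Theorem 1.3] for $P=\emptyset$ and by Dular [Du, Theorem B] in general. Now apply invariance of domain. We use the case $P\neq\emptyset$ only in Section 7.

**(T5) Length of the bending lamination** [BC, §§3–4]. Let $\Gamma$ be convex cocompact and let $T$ be a component of $\Omega/\Gamma$. Let $\nu_T$ be the Poincaré injectivity radius of a component of $\Omega$ over $T$. Then $\ell(\beta|_T)$ is bounded above in terms of $\chi(T)$ and a positive lower bound for $\nu_T$.

Indeed, the Thurston metric on $T$ has area $2\pi|\chi(T)|+\ell(\beta|_T)$, and it is at most $2\sqrt2\,(6+\pi^2/(2\nu_T))$ times the Poincaré metric.

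**(T6) Simplicial volume** [So; Th, Chapter 6]. Simplicial volume is additive under connected sum and under gluing along incompressible tori. It vanishes on Seifert manifolds and does not increase under Dehn filling. The complement of a nonempty geodesic link in a finite-volume hyperbolic 3-manifold is hyperbolic [Ko], and hyperbolic Dehn filling strictly decreases volume.

Hyperbolic volumes form a well-ordered set, and hence so do their finite sums. Thus the minima in Section 1 exist. Also $s(M)=s(M^-)$, because $DM$ is a connected sum of the components of $D(M^-)$ and copies of $S^2\times S^1$.

## 3. Topological lemmas

Cutting a manifold along a disc leaves two copies of the disc in the new boundary. We call them *scars*.

**Lemma 6.** *Let $M\in\mathcal M$ be other than a solid torus. Cut $M$ along disjoint essential discs, at most one for each boundary component, to obtain $M'$. Let $X'$ consist of one point in each scar. Then $F(M',X')=F(M,\emptyset)$.*

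*Proof.* Let $T$ be a compressible component of $\partial M$. For each component $T'$ of $\partial M'$ arising from $T$, take $H_{T'}$ if $T'$ is compressible, and a collar of $T'$ otherwise. In the second case $T'$ carries a scar.

These pieces, together with the 1-handle dual to the disc on $T$ if there is one, form a compression body. Its exterior boundary is $T$ and its frontier is incompressible, so it is $H_T$. Hence $M^-\cong(M')^-$. The buried surfaces of $M$ correspond to the buried surfaces of $M'$ together with the incompressible components of $\partial M'$ that carry scars. ∎

Suppose $X\subset\partial M$ is finite and nonempty, and its points $x$ lie on distinct incompressible components $S_x$. Choose a disc $E_x\subset S_x$ around each $x$. Let $D_XM$ be the union of $M$ and its mirror image $\overline M$ along the discs $E_x$. It has boundary components $\widehat S_x=S_x\#\overline S_x$. By Lemma 6,
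$$F(D_XM,\emptyset)=2F(M,X).\tag{1}$$

**Lemma 7.** *Up to isotopy, $\partial E_x$ is the only meridian on $\widehat S_x$.*

*Proof.* Let $D$ be an essential disc with boundary on $\widehat S_x$. Put $\partial D$ in minimal position with $\partial E_x$, and remove circles of intersection with all the discs $E_y$.

If $D$ meets $E_x$, an outermost subdisc of $D$ lies in one copy of $M$ and has boundary on $S_x$. That boundary bounds a disc in $S_x$. This gives a bigon between $\partial D$ and $\partial E_x$, a contradiction.

So $D$ lies in one copy of $M$, and $\partial D$ bounds a disc in $S_x$. This disc contains $E_x$, since $\partial D$ is essential in $\widehat S_x$. ∎

For the next lemma, let $M_0$ be a disjoint union of members of $\mathcal M$ with incompressible boundary. Let $c\subset\partial M_0$ be a multicurve of essential curves. Let $\Sigma$ be a compact surface, possibly nonorientable, each of whose components has negative Euler characteristic. Let $W$ be the orientable $I$-bundle over $\Sigma$.

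Glue some of the vertical boundary annuli of $W$ to annular neighbourhoods of the curves of $c$, one to each curve. Call the result $M$. Let $P$ be the union of the cores of the remaining vertical boundary annuli.

**Lemma 8.** *If $M\in\mathcal M$, then $(M,P)$ is pared, $\partial M\setminus P$ is incompressible, and $s(M,P)=s(M_0,c)$.*

*Proof.* The manifold $Z=DM\setminus\mathcal N(P)$ is obtained by gluing $DM_0\setminus\mathcal N(c)$ to a circle bundle over $\Sigma$ along tori.

The components of $DM_0$ are irreducible with noncyclic fundamental group, and the curves of $c$ are homotopically nontrivial in them. So the components of $DM_0\setminus\mathcal N(c)$ are irreducible and are not solid tori. Their boundary tori are therefore incompressible. The circle bundle is also irreducible with incompressible boundary. Hence $Z$ is irreducible, and (T6) gives $s(M,P)=s(M_0,c)$.

Let $D\subset M$ be a properly embedded disc with boundary in $\partial M\setminus P$. Its double bounds a ball $B\subset Z$. The reflection of $Z$ fixes points on both sides of this sphere, so it preserves $B$. Thus $B$ retracts onto $B\cap M$. It follows that $B\cap M$ is simply connected, so its boundary components are spheres. Hence $\partial D$ bounds a disc in $\partial M\setminus P$. This proves incompressibility.

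Since $M$ is aspherical and $\pi_1M$ contains no $\mathbb Z^2$, the pared condition says that the cyclic subgroups given by $P$ are infinite and form a malnormal family. Consider the Bass–Serre tree of $M=M_0\cup W$. The boundary subgroups of each component of $\Sigma$ form a malnormal family in its fundamental group. So a nontrivial power of a curve of $P$ fixes exactly one vertex of the tree, and that vertex belongs to $W$. Any element conjugating one such power to another must then lie in that vertex group, where malnormality holds. ∎

## 4. Cutting and doubling convex hulls

We use the upper half-space model, with coordinates $(z,h)\in\mathbb C\times(0,\infty)$.

**Lemma 9.** *Let $0\le r<t\le1/2$, and let $Y\subset\widehat{\mathbb C}$ be a closed set disjoint from $\{r^2<|z|<1\}$. Then*
$$\operatorname{Vol}\big(\operatorname{Hull}(Y)\cap\{r^2\le|z|^2+h^2\le t^2\}\big)\le18\pi t^2.$$

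*Proof.* Let $(z,h)$ lie in this set. If $|z|>r^2$, consider the open disc whose diameter is the segment from $r^2z/|z|$ to $z/|z|$. It misses $Y$, so the open half-ball over it misses the hull. Therefore
$$h^2\ge(|z|-r^2)(1-|z|)\ge\tfrac12(|z|-r^2).$$
In all cases, then, $|z|\le r^2+2h^2$.

If $h<r/2$, this gives $|z|^2+h^2<\frac94r^4+\frac14r^2<r^2$, which is excluded. So $r\le2h$, and $|z|\le6h^2$. The volume is at most $\int_0^t36\pi h^4\,h^{-3}\,dh=18\pi t^2$. ∎

A *neck of width $R$* over a component $T$ of $\Omega/\Gamma$ is a round annulus in $\Omega$, Möbius equivalent to $\{e^{-R}<|z|<e^R\}$, that projects injectively onto an essential annulus in $T$. The plane spanning its central circle projects to an embedded essential disc in $M_\Gamma$.

**Lemma 10 (cutting).** *Let $\Gamma$ be nonelementary and convex cocompact, with necks of width $R\ge2$ over $n$ distinct boundary components. Cut $M_\Gamma$ along the corresponding discs. The pieces are homeomorphic to manifolds $M_{\Gamma_j}$ with $\Gamma_j$ convex cocompact. There are sets $X_j$, consisting of one point in each scar, such that*
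$$\sum_jv(\Gamma_j,X_j)\le v(\Gamma,\emptyset)+144\pi n\,e^{-2R}.$$

*Proof.* The translates of the closed central planes are disjoint and locally finite in $\mathbb H^3\cup\Omega$. They cut it into closed regions. Choose representatives $U_j$ for the orbits of regions, and let $\Gamma_j$ be the stabilizer of $U_j$.

Each boundary plane $\Pi$ of $U_j$ bounds a half-space $H_\Pi$ on the side away from $U_j$. Let $B_\Pi$ be its closed disc at infinity. Let $B_\Pi^+$ be the open disc formed by $B_\Pi$ and the neck around $\partial B_\Pi$.

For fixed $j$, the discs $B^+_\Pi$ are pairwise disjoint and are permuted freely by $\Gamma_j$. So they lie in $\Omega(\Gamma_j)$. Attaching the closed half-balls $\overline H_\Pi$ to the scars of $U_j/\Gamma_j$ gives a compact subset of $M_{\Gamma_j}$ that contains $\mathbb H^3/\Gamma_j$. This subset is therefore all of $M_{\Gamma_j}$, which proves the first assertion.

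Each $B_\Pi$ meets $\Lambda(\Gamma)$, because the necks are essential. Choose points $p_\Pi\in B_\Pi\cap\Lambda(\Gamma)$, equivariantly under $\Gamma_j$. Let $X_j$ be their image in $\partial M_{\Gamma_j}$, and let $Y_j=\Lambda(\Gamma_j)\cup\{p_\Pi\}_\Pi$. Since $Y_j\subset\Lambda(\Gamma)$,
$$\sum_j\operatorname{Vol}\big((\operatorname{Hull}(Y_j)\cap U_j)/\Gamma_j\big)\le v(\Gamma,\emptyset).$$

It remains to bound the volume of $\operatorname{Hull}(Y_j)\cap H_\Pi$ for each of the $2n$ scars. Normalize so that $B_\Pi^+$ is the unit disc and $p_\Pi=0$. Then $Y_j$ misses $\{0<|z|<1\}$, and $B_\Pi\subset\{|z|\le2e^{-R}\}$. Lemma 9 with $r=0$ bounds this volume by $72\pi e^{-2R}$. ∎

**Lemma 11 (doubling).** *Let $M=M_\Gamma$, and let $X\ne\emptyset$ consist of points on distinct incompressible boundary components. For each $\varepsilon>0$ there is a convex cocompact structure on $D_XM$ with core volume at most $2v(\Gamma,X)+\varepsilon$, for which the reflection in the discs $E_x$ is an isometry.*

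*Proof.* Choose a Möbius coordinate $z$ centred at a lift of each $x$, and put $B_x(r)=\{|z|\le r\}$. Scale the coordinates so that all $\Gamma$-translates of the discs $B_x(1)$ lie in $\Omega$ and are pairwise disjoint. For $0<r\le1/2$, let $U_r$ be the complement in $\mathbb H^3$ of the open half-spaces over the translates of the discs $B_x(r)$.

Double $U_r/\Gamma$ along its totally geodesic boundary. The result is $\mathbb H^3/\Gamma_r$, where $\Gamma_r$ is the orientation-preserving subgroup of the group generated by $\Gamma$ and the reflections in the circles $\partial B_x(r)$.

The points of $\Omega(\Gamma)$ in the closure of $U_r$ lie in $\Omega(\Gamma_r)$, as do their mirror images. Adding their quotient compactifies $\mathbb H^3/\Gamma_r$ to $D_XM$, so $\Gamma_r$ is convex cocompact. Reflection takes $\{r\le|z|\le1\}$ to $\{r^2\le|z|\le r\}$. Hence
$$\Lambda(\Gamma_r)\subset Y_r:=\Lambda(\Gamma)\cup\bigcup_x\Gamma B_x(r^2).$$

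Fix $t\le1/2$. For $r<t$, symmetry and Lemma 9 give
$$\tfrac12v(\Gamma_r,\emptyset)\le\operatorname{Vol}\big((\operatorname{Hull}(Y_r)\cap U_t)/\Gamma\big)+18\pi|X|t^2.$$
The set on the right is compact, because its closure in $M_\Gamma$ misses $\partial M_\Gamma$.

As $r\downarrow0$, the compact sets $Y_r$ decrease to $\Lambda(\Gamma)\cup\widetilde X$. Their hulls decrease to its hull, as one sees in the Klein model. Thus
$$\limsup_{r\to0}\tfrac12v(\Gamma_r,\emptyset)\le v(\Gamma,X)+18\pi|X|t^2.$$
Take $t$ small and then $r$ small. ∎

## 5. Producing necks

**Proposition 12.** *Suppose $M\in\mathcal M$ has compressible boundary and is not a handlebody. Let $N$ be a convex cocompact structure on $M$, and let $R,\varepsilon>0$. Then $M$ has a convex cocompact structure with core volume at most $\operatorname{Vol}(C_N)+\varepsilon$ and with a neck of width $R$ over every compressible boundary component.*

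*Proof.* By (T4) and the density of weighted multicurves, we may assume that the bending lamination is a multicurve $\alpha$ with weights $\theta\in(0,\pi)^\alpha$. This costs at most $\varepsilon$ in volume.

For each compressible component $T$, choose a meridian $m_T\subset T$ that minimizes $i(m_T,\theta)$. The minimum exceeds $2\pi$. For small $u>0$, multiply all weights on $T$ by
$$\frac{2\pi+u}{i(m_T,\theta)}<1.$$
Do this for every compressible $T$, and call the result $\theta^u$. By (T2), $\theta^u$ is the bending lamination of a convex cocompact structure $N_u$. By (T3), $f(\theta^u)\le f(\theta)$. As $u\to0$, all weights stay in a fixed interval $[\theta_-,\theta_+]\subset(0,\pi)$.

We claim that $\nu_T(N_u)\to0$ as $u\to0$, for every compressible $T$. Suppose instead that $\nu_T$ is bounded below along a sequence $u\to0$. By (T5) and the lower bound $\theta_-$, the curves of $\alpha\cap T$ have bounded length. They therefore have disjoint collars of a fixed width $w>0$ in $\partial C_{N_u}$.

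The geodesic representative of $m_T$ in $\partial C_{N_u}$ lifts to an embedded closed polygon in $\mathbb H^3$. It has vertices $y_1,\dots,y_n$, where $n=i(m_T,\alpha)\ge3$ does not depend on $u$. Its sides have length at least $w$. The exterior angle $\varphi_l$ at $y_l$ is at most the bending angle there. So $\varphi_l\le\theta_+$ and $\sum_l\varphi_l\le2\pi+u$.

Span the polygon by the fan of $n-2$ geodesic triangles based at any one vertex. Each interior angle $\pi-\varphi_l$ is at most the sum of the angles of the triangles at $y_l$. Adding these inequalities gives
$$\sum_l\varphi_l\ge2\pi+\operatorname{Area}(\text{fan}).\tag{2}$$
In particular, $\varphi_l\ge2\pi/n$ for some $l$.

The triangle $y_{l-1}y_ly_{l+1}$ then has two sides of length at least $w$, enclosing an angle in $[\pi-\theta_+,\pi-2\pi/n]$. Its area is at least some $a>0$ independent of $u$. It belongs to the fan based at $y_{l-1}$, so (2) gives $u\ge a$. This contradiction proves the claim.

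Thus, for small $u$, a component of $\Omega$ over $T$ contains a very short essential loop. Its projection to the closed Poincaré surface $T$ is homotopic to a power of a very short simple geodesic. The Kleinian group is torsion-free, so this geodesic has trivial holonomy, and its collar lifts homeomorphically to $\Omega$.

The modulus of the collar tends to infinity as $u\to0$. An annulus of large modulus in the sphere contains an essential round annulus whose modulus is smaller by at most a universal constant [Mc, Theorem 2.1]. So $N_u$ has the required necks when $u$ is small. ∎

## 6. Proof of Theorem 5

Write $M=M_\Gamma$. Deleting points from $X$ does not increase $v(\Gamma,X)$. Moreover, $F(M,X)$ depends only on which incompressible boundary components meet $X$. So we may assume that the points of $X$ lie on distinct incompressible components.

### 6.1. Incompressible boundary

If $X=\emptyset$, apply (T1). Otherwise, let $C$ be the convex core of a convex cocompact structure on $\widehat M=D_XM$ for which the reflection $\tau$ is an isometry. By Lemma 11, it suffices to prove
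$$\operatorname{Vol}(C)\ge2F(M,X).\tag{3}$$
Note that $\widehat M$ has compressible boundary and is not a handlebody, so (T2)–(T4) apply.

**Step 1: the form of the bending lamination $\beta$.** The fixed set of $\tau$ in $\partial C$ consists of closed geodesics $m_x$ representing the curves $\partial E_x$. None is a leaf of $\beta$, since $i(m_x,\beta)>2\pi$.

The lamination $\beta$ is $\tau$-invariant. A leaf that crosses $m_x$ meets its own mirror image, so it equals that image and is orthogonal to $m_x$. Every half-leaf of a measured lamination is dense in its minimal component, so this leaf returns to $m_x$. The first return arc and its mirror image form a closed leaf that crosses $m_x$ exactly twice. Hence
$$\beta=\sum_{x\in X}\sum_{k=1}^{n_x}\theta_{xk}\,a_{xk}+\beta_0,$$
where each $a_{xk}$ is a closed leaf with $i(a_{xk},m_x)=2$, and $\beta_0$ misses every $m_x$.

Approximate $\beta_0$ by weighted multicurves in a small neighbourhood of its support. By (T4), it suffices to prove (3) when $\beta_0$ is itself a weighted multicurve. We no longer need the symmetry. Let $\alpha$ be the support of $\beta$, and let $\theta$ be its vector of weights.

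The inequality $i(m_x,\beta)>2\pi$ says that
$$\sum_k\theta_{xk}>\pi.\tag{4}$$
All weights are less than $\pi$, so $n_x\ge2$.

**Step 2: concentrating the bending.** Fix a small $\eta>0$. For each choice of indices $\kappa=(k_x)_{x\in X}$, put $a^\kappa=\bigcup_xa_{xk_x}$. Let $\theta^\kappa$ give weight $\pi$ to the curves of $a^\kappa$ and weight $\eta$ to all other curves of $\alpha$.

By Lemma 7, the $m_x$ are the only meridians of $\widehat M$. Also
$$i(m_x,\theta^\kappa)=2\pi+2(n_x-1)\eta>2\pi.$$
So $\theta^\kappa\in\Theta(\alpha)$ by (T2).

Put $p_{xk}=\theta_{xk}/\sum_l\theta_{xl}$, and form the convex combination
$$\bar\theta=\sum_\kappa\Big(\prod_xp_{xk_x}\Big)\theta^\kappa.$$
Its weight on $a_{xk}$ is $\pi p_{xk}+\eta(1-p_{xk})$, and its other weights are $\eta$. By (4), $\pi p_{xk}<\theta_{xk}$. So for small $\eta$ we have $\bar\theta\le\theta$ in every coordinate. Monotonicity and concavity (T3) now give
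$$\operatorname{Vol}(C)=f(\theta)\ge f(\bar\theta)\ge\min_\kappa f(\theta^\kappa).\tag{5}$$

**Step 3: applying Storm's theorem.** Fix $\kappa$. The curve $a_{xk_x}$ consists of two essential arcs, one on each side of $\partial E_x$. Close each of them up by an arc across $E_x$. This gives essential simple closed curves $c_x\subset S_x$ and $c'_x\subset\overline S_x$. Put $c=\bigcup_xc_x$ and $c'=\bigcup_xc_x'$.

The pair $(\widehat M,a^\kappa)$ arises from $(M\sqcup\overline M,c\cup c')$ by the construction of Lemma 8, with one pair of pants for each $x$. To see this, attach an $I$-bundle over an annulus along each of $c_x$ and $c_x'$. This does not change the homeomorphism type. Regard $E_x$ as a vertical rectangle in each of the two free vertical annuli. Gluing along $E_x$ produces the $I$-bundle over the boundary connected sum of two annuli. This surface is a pair of pants, and its third boundary curve is $a_{xk_x}$.

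The structure with weights $\theta^\kappa$ has parabolic locus $a^\kappa$. By (T1) and Lemma 8,
$$f(\theta^\kappa)\ge s(\widehat M,a^\kappa)=s(M,c)+s(\overline M,c')\ge2F(M,X).$$
Together with (5), this proves (3).

### 6.2. The general case

We induct on $\xi(M)=\sum_T\operatorname{genus}(T)^2$, summed over the components $T$ of $\partial M$. For handlebodies $F=0$, and incompressible boundary was treated above. So suppose that $\partial M$ is compressible and $M$ is not a handlebody.

If $X=\emptyset$, put $\widehat M=M$ and $d=1$. Otherwise put $\widehat M=D_XM$ and $d=2$. By (1), $F(\widehat M,\emptyset)=d\,F(M,X)$.

Fix $\varepsilon>0$. By Lemma 11 and Proposition 12, $\widehat M$ has convex cocompact structures of core volume at most $d\,v(\Gamma,X)+2\varepsilon$, with arbitrarily wide necks over all its compressible boundary components. Cut along one neck over each such component. Lemma 10 gives pairs $(\Gamma_j,X_j)$ with
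$$\sum_jv(\Gamma_j,X_j)\le d\,v(\Gamma,X)+3\varepsilon.$$

By Lemma 7 and irreducibility, the cutting discs on the surfaces $\widehat S_x$ are isotopic to the discs $E_x$. Thus the $M_{\Gamma_j}$ are the pieces obtained from $d$ copies of $M$ by cutting each copy along at least one essential disc.

Such a cut replaces a boundary component of genus $g$ either by one of genus $g-1$, or by two of positive genera with sum $g$. So $\xi(M_{\Gamma_j})<\xi(M)$ for every $j$. By induction and Lemma 6,
$$\sum_jv(\Gamma_j,X_j)\ge\sum_jF(M_{\Gamma_j},X_j)=F(\widehat M,\emptyset)=d\,F(M,X).$$
Let $\varepsilon\to0$. ∎

## 7. Proof of Theorem 1

For incompressible boundary the theorem is Storm's. A handlebody has a convex cocompact Fuchsian structure, so both sides vanish. Assume from now on that $\partial M$ is compressible and $M$ is not a handlebody.

A convex core of finite volume with finitely generated fundamental group is geometrically finite. So only structures in the sense of Section 2 matter.

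**Lower bound.** Take a structure with bending lamination $\pi P+\beta$. By (T4), we may replace $\beta$ by a weighted multicurve, with arbitrarily small change in volume. Then multiply all weights by a number slightly less than 1. By (T2) and (T3), this gives a convex cocompact structure of smaller core volume.

So $\mathcal V(M)$ equals the infimum over convex cocompact structures. Theorem 5 now gives $\mathcal V(M)\ge F(M,\emptyset)$.

**Upper bound.** Let $c$ consist of one essential simple closed curve on each buried surface. For each compressible $T$, the compression body $H_T$ is a boundary connected sum of products $S_1\times I,\dots,S_a\times I$ and $b$ solid tori. Here the $S_j$ are its buried surfaces, $a\ge1$, and $a+b\ge2$.

Let $\Sigma_T$ be the boundary connected sum of $a$ annuli and $b$ Möbius bands, formed so that one boundary circle of each annulus is untouched. Then $\chi(\Sigma_T)=1-a-b<0$. Take the orientable $I$-bundle over $\Sigma_T$. Glue its vertical annuli over the untouched circles to $M^-$ along the curves $c\cap S_j$, respecting orientations.

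The bundle over each annulus only thickens $M^-$, and the bundle over each Möbius band is a solid torus. The boundary sums of surfaces become boundary sums of 3-manifolds. Doing this for all $T$ therefore rebuilds $M$.

By Lemma 8, we obtain a pared manifold $(M,P)$ with $\partial M\setminus P$ incompressible and $s(M,P)=s(M^-,c)$. By (T1), $\mathcal V(M)\le s(M^-,c)$. Hence $\mathcal V(M)=F(M,\emptyset)$.

**The infimum is not attained.** Take any structure, with bending lamination $\pi P+\beta$ and core volume $V$. If $\beta=0$, then $P\ne\emptyset$ because $M$ has a meridian. Slightly lowering the weights on $P$ strictly lowers the volume, by (T2) and (T3).

If $\beta\ne0$, fix $t<1$ so close to 1 that $t\beta$ lies in the open neighbourhood given by (T4). Choose weighted multicurves $\beta_n\to\beta$. For large $n$, concavity and the Schläfli formula give
$$f(\pi P+t\beta_n)\le f(\pi P+\beta_n)-\tfrac12(1-t)\,\ell(\beta_n).$$
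Pass to the limit using (T4). The structure with lamination $\pi P+t\beta$ has core volume at most $V-\frac12(1-t)\ell(\beta)<V$. ∎

## 8. Proofs of the corollaries

**Proof of Corollary 2.** Suppose a buried surface $S$ meets no essential annulus of $M^-$. Then $S$ lies in a pared acylindrical piece of the complement of the characteristic submanifold. So $S$ is a closed totally geodesic surface in a hyperbolic piece of the torus decomposition of $D(M^-)$; see [St, Proposition 2.7].

Let $c$ attain the minimum in Theorem 1. Its component $c_S$ on $S$ is isotopic to a simple closed geodesic of that hyperbolic piece. By (T6),
$$\mathcal V(M)=s(M^-,c)\ge s(M^-,c_S)>s(M^-)=s(M).$$
The same argument shows that $\delta(L)>0$ for acylindrical $L$.

Conversely, suppose every buried surface meets an essential annulus. Take the frontier annuli of the characteristic submanifold of $M^-$. Add one essential vertical annulus in each component of $M^-$ that is an $I$-bundle over a closed surface. This disjoint family meets every buried surface, so we can choose $c$ among its boundary curves.

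The annuli double to disjoint incompressible tori. Drilling $c$ from product neighbourhoods of these tori leaves Seifert manifolds. By (T6), $s(M^-,c)=s(M^-)$. Since $s(M^-,c')\ge s(M^-)$ for every $c'$, Theorem 1 gives $\mathcal V(M)=s(M)$. ∎

**Proof of Corollary 3.** Let $L_1,\dots,L_k$ be the components of $M^-$. The Grushko decomposition of $\pi_1M$ is the free product of the groups $\pi_1L_i$ and a free group of some rank $r$.

We may assume $\operatorname{Vol}(C_N)<\infty$. Then $N$ is homeomorphic to the interior of a compact manifold $M'$ homotopy equivalent to $M$, and $M'\in\mathcal M$ by hyperbolization. Its fundamental group is cyclic or freely decomposable, so $\partial M'$ is compressible. Hence each component of $(M')^-$ has at least one buried surface.

By uniqueness of the Grushko decomposition, these components can be numbered $L_1',\dots,L_k'$ with $L_i'\simeq L_i$. We have $s(L_i')=s(L_i)$ by [St, Corollary 2.8]. If $L_i$ is acylindrical, then $L_i'\cong L_i$ by Johannson's theorem [Jo]. Theorem 1 and (T6) now give the inequality.

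For sharpness, choose one boundary component of each $L_i$. If $L_i$ is acylindrical, choose one containing a curve that realizes $\delta(L_i)$. Otherwise choose one that meets an essential annulus. Let $M'$ be the boundary connected sum of the $L_i$ and $r$ solid tori, using only the chosen components. Then $M'\simeq M$. By Theorem 1 and the proof of Corollary 2, $\mathcal V(M')$ equals the stated bound. ∎

**Proof of Corollary 4.** Let $L$ be a compact hyperbolic 3-manifold with disconnected totally geodesic boundary, and let $S_1,S_2$ be two of its boundary components. Form $M$ by taking the boundary connected sum with two solid tori along $S_1$. Form $M'$ by using one solid torus along each of $S_1$ and $S_2$. Both are homotopy equivalent to $L\vee S^1\vee S^1$, and both have incompressible core $L$.

Choose simple closed geodesics $c_i\subset S_i$ attaining the minimum in Theorem 1 for $M'$. By (T6), $DL\setminus c_1$ is a hyperbolic Dehn filling of the hyperbolic manifold $DL\setminus(c_1\cup c_2)$. Therefore
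$$\mathcal V(M')=s(L,c_1\cup c_2)>s(L,c_1)\ge\mathcal V(M).\qquad∎$$

## References

Statement numbers for [AST], [BC], [CS] and [St] refer to the arXiv versions.

- [AST] I. Agol, P. Storm, W. Thurston, *Lower bounds on volumes of hyperbolic Haken 3-manifolds*, with an appendix by N. Dunfield, J. Amer. Math. Soc. 20 (2007).
- [BBB] M. Bridgeman, J. Brock, K. Bromberg, *Schwarzian derivatives, projective structures, and the Weil–Petersson gradient flow for renormalized volume*, Duke Math. J. 168 (2019).
- [BC] M. Bridgeman, R. Canary, *Renormalized volume and the volume of the convex core*, Ann. Inst. Fourier 67 (2017).
- [Bo1] F. Bonahon, *Cobordism of automorphisms of surfaces*, Ann. Sci. École Norm. Sup. 16 (1983).
- [Bo2] F. Bonahon, *A Schläfli-type formula for convex cores of hyperbolic 3-manifolds*, J. Differential Geom. 50 (1998).
- [Bo3] F. Bonahon, *Variations of the boundary geometry of 3-dimensional hyperbolic convex cores*, J. Differential Geom. 50 (1998).
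- [BO] F. Bonahon, J.-P. Otal, *Laminations mesurées de plissage des variétés hyperboliques de dimension 3*, Ann. of Math. 160 (2004).
- [CMT] R. Canary, Y. Minsky, E. Taylor, *Spectral theory, Hausdorff dimension and the topology of hyperbolic 3-manifolds*, J. Geom. Anal. 9 (1999).
- [CS] Y.-E. Choi, C. Series, *Lengths are coordinates for convex structures*, J. Differential Geom. 73 (2006).
- [DS] B. Dular, J.-M. Schlenker, *Convex co-compact hyperbolic manifolds are determined by their pleating lamination*, arXiv:2403.10090.
- [Du] B. Dular, *Bending parameterization of geometrically finite hyperbolic manifolds*, arXiv:2609.29450.
- [Jo] K. Johannson, *Homotopy equivalences of 3-manifolds with boundaries*, Lecture Notes in Math. 761 (1979).
- [Ko] S. Kojima, *Isometry transformations of hyperbolic 3-manifolds*, Topology Appl. 29 (1988).
- [Ma] F. Mazzoli, *The infimum of the dual volume of convex cocompact hyperbolic 3-manifolds*, Geom. Topol. 27 (2023).
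- [Mc] C. McMullen, *Complex dynamics and renormalization*, Ann. of Math. Studies 135 (1994).
- [MM] D. McCullough, A. Miller, *Homeomorphisms of 3-manifolds with compressible boundary*, Mem. Amer. Math. Soc. 344 (1986).
- [So] T. Soma, *The Gromov invariant of links*, Invent. Math. 64 (1981).
- [St] P. Storm, *Hyperbolic convex cores and simplicial volume*, Duke Math. J. 140 (2007).
- [Ta] E. Taylor, *Geometric finiteness and the convergence of Kleinian groups*, Comm. Anal. Geom. 5 (1997).
- [Th] W. Thurston, *The geometry and topology of three-manifolds*, Princeton lecture notes.
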